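# Exact Solution and Optimal Barrier Shape for Resonant Activation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The escape of a Brownian particle over a potential that flips at random between $V$ and $-V$ is solved for an arbitrary bounded shape $V$. The first passage time distribution is expressed in closed form through the transfer matrix of the static barrier. This gives the exact infimum of the mean escape time over all shapes at each flipping rate. Among all barriers of large height $H$, the shortest mean escape time is $(2+\sqrt2+o(1))L^2/H$, and only shapes close to the linear ramp attain it. Resonant activation is proved for every nonconstant continuous barrier of bounded variation, and its decay with steepness is found for *arctan* barriers. A monotone barrier can have arbitrarily many resonances.

## I. Introduction

Noise that drives a system away from equilibrium can speed up its kinetics. Resonant activation is a standard example: the mean first passage time (MFPT) over a fluctuating barrier may be shortest at a finite rate of fluctuation. Doering and Gadoua [1] found the effect for a linear ramp that flips between a barrier and a well. Further exact results concern piecewise linear and piecewise constant potentials [2–4]. Other shapes have been treated by kinetic and weak-noise approximations and by expansions at slow and fast flipping [5–7]. Spagnolo and Dubkov [8] reduced the problem for a general shape to an integro-differential equation, which they solved for sawtooth and rectangular profiles.

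Dybiec and Gudowska-Nowak [9] studied the role of shape numerically, using *arctan* barriers. For switching between a barrier and a well, they found equal MFPTs for convex and concave slopes. They also found a resonance that survives steepening but fades as the barrier approaches a step.

In this paper the barrier–well model is solved for every bounded shape. The solution proves these observations and gives the law of the fading. Our main goal, however, is to find which shape and rate give the fastest escape. That question has been answered for static potentials [10]. To our knowledge, neither a solution for general shapes nor sharp bounds over all shapes were known for flipping ones.

Section II states the model. Section III gives the solution, the bounds and the optimal shape, and then discusses the existence, depth and number of resonances. Section IV is a summary.

## II. Generic model system

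An overdamped particle moves on $[0,L]$ at temperature $T$. We measure length in units of $L$, energy in units of $T$ and time in units of $L^2/T$. The Langevin equation is

$$\frac{dx}{dt}=-\eta(t)V'(x)+\sqrt2\,\xi(t),\tag{1}$$

where $\xi$ is unit Gaussian white noise and $\eta=\pm1$ is an independent Markovian noise with flipping rate $\gamma>0$. The boundary $x=0$ reflects and $x=1$ absorbs. The particle starts at $x=0$, with both values of $\eta$ equally likely.

Let $\phi_\pm(x)$ be the Laplace transform of the escape time density for a start at $x$ with $\eta=\pm1$. The backward equations are

$$e^{\pm V}\big(e^{\mp V}\phi_\pm'\big)'+\gamma(\phi_\mp-\phi_\pm)=s\phi_\pm,\qquad \phi_\pm'(0)=0,\quad \phi_\pm(1)=1.\tag{2}$$

They make sense for any bounded measurable $V$, with $\phi_\pm$ and $e^{\mp V}\phi'_\pm$ absolutely continuous, so steps are included. For $s>0$ the solution is unique by the maximum principle. The quantities of interest are

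$$\Phi(s)=\tfrac12[\phi_+(0)+\phi_-(0)],\qquad \tau(\gamma)=\lim_{s\to0}\frac{1-\Phi(s)}{s}.$$

Free diffusion has $\tau=1/2$. The *height* of the barrier is $H=\operatorname{ess\,sup}V-\operatorname{ess\,inf}V$. Constants in $V$ do not matter, so we may assume $|V|\le h:=H/2$. Integrals without limits run over $[0,1]$.

## III. Solution and Results

We begin with the static system

$$\psi'=\kappa K\psi,\qquad K(x)=\begin{pmatrix}0&e^{-V(x)}\\ e^{V(x)}&0\end{pmatrix}.\tag{3}$$

Its two components solve the backward equations of the frozen potentials $-V$ and $V$, which are supersymmetric partners [11], at Laplace variable $\kappa^2$. Let $M(x,x')$ be the propagator of (3), and write

$$M(1,0)=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad AD-BC=1,\qquad \Delta=AD+BC.$$

A dot denotes $\partial/\partial\kappa$. Iterating (3) gives

$$A=\sum_{n\ \rm even}\kappa^nI_n[V],\qquad B=\sum_{n\ \rm odd}\kappa^nI_n[V],\qquad I_n[V]=\int_{1>x_1>\dots>x_n>0}e^{\sum_j(-1)^jV(x_j)}\,d^nx,\tag{4}$$

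with $I_0=1$. Three facts will be used repeatedly.

*Symmetries.* The change $V\to-V$ exchanges $A\leftrightarrow D$ and $B\leftrightarrow C$. The change $V(x)\to-V(1-x)$ transposes $M(1,0)$.

*Convexity.* The integral of $2\cosh$ over a set is at least twice its volume, so

$$I_m[V]I_n[-V]+I_m[-V]I_n[V]\ge\frac{2}{m!\,n!}.\tag{5}$$

Equality holds for $V=0$. In particular $BC\ge\sinh^2\kappa$. For nonconstant $V$ this is strict, because $Z:=\int e^V\int e^{-V}>1$.

*Comparison.* The ratio $z=M_{21}(x,0)/M_{11}(x,0)$ obeys $z'=\kappa(e^V-e^{-V}z^2)$ with $z(0)=0$. Applying the comparison theorem to the equations for $z$, $\kappa z$ and $z/\kappa$ gives

$$e^{-h}\tanh\kappa x\le z\le e^{h}\tanh\kappa x,\qquad |\dot z/z|\le1/\kappa.\tag{6}$$

**Theorem 1 (exact solution).** *Let $\mu=\frac12(\sqrt{s+2\gamma}+\sqrt s)$ and $\nu=\frac12(\sqrt{s+2\gamma}-\sqrt s)$, and let subscripts give the value of $\kappa$. For every bounded $V$,*

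$$\Phi(s)=\frac{A_\mu D_\nu+D_\mu A_\nu+B_\mu C_\nu+C_\mu B_\nu}{\Delta_\mu+\Delta_\nu},\tag{7}$$

$$\tau(\gamma)=\frac{\dot A\dot D+\dot B\dot C}{2(AD+BC)}\qquad\text{at }\kappa=\sqrt{\gamma/2}.\tag{8}$$

*Proof.* We use the classical idea of solving a higher-order equation by products of solutions of second-order ones [12]. Let $\psi$ solve (3) at $\kappa=\mu$, and let $\chi$ solve it at $\kappa=\nu$. Put $\phi_\pm=u\pm w$ with

$$u=\frac{\psi_2\chi_1-\psi_1\chi_2}{2(\mu-\nu)},\qquad w=\frac{\psi_2\chi_1+\psi_1\chi_2}{2(\mu+\nu)}.$$

Differentiation gives $e^{-V}\phi_+'=\psi_1\chi_1$ and $e^{V}\phi_-'=-\psi_2\chi_2$. A second differentiation gives

$$e^{\pm V}(e^{\mp V}\phi_\pm')'=(\mu-\nu)^2u\pm(\mu+\nu)^2w=su\pm(s+2\gamma)w,$$

which is the differential equation in (2).

The reflecting condition holds for the initial data $(\psi,\chi)=(e_2,e_1)$ and $(e_1,e_2)$, where $e_1,e_2$ are the unit vectors. Take $c_1$ times the first solution minus $c_2$ times the second, with

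$$c_1=A_\mu D_\nu+C_\mu B_\nu,\qquad c_2=D_\mu A_\nu+B_\mu C_\nu.$$

Then $w(1)=0$ and $2(\mu-\nu)u(0)=c_1+c_2$. Also

$$2(\mu-\nu)u(1)=2(A_\mu D_\mu A_\nu D_\nu-B_\mu C_\mu B_\nu C_\nu)=\Delta_\mu+\Delta_\nu.$$

Since $\Phi=u(0)/u(1)$, this proves (7). Equivalently,

$$1-\Phi=\frac{(A_\mu-A_\nu)(D_\mu-D_\nu)+(B_\mu-B_\nu)(C_\mu-C_\nu)}{\Delta_\mu+\Delta_\nu}.$$

Dividing by $s=(\mu-\nu)^2$ and letting $s\to0$ gives (8). ∎

Thus every solvable static barrier gives a solvable flipping one. Formula (7) is symmetric under $B\leftrightarrow C$, so $V(x)$ and $H-V(1-x)$ have the same escape time distribution. This proves the convex–concave identity of [9] for barrier–well switching. Identities of that type also follow from Siegmund duality [13].

Two known cases check (8). A step at $x=1/2$ gives $1/(2\tau)=1-\tanh^2h/\cosh2\kappa$, as in [8]. The ramp $V=Hx$ gives the result of [3],

$$\tau=\frac{H^2(H^2-2\gamma)}{2\gamma(H^2+2\gamma)^2}+\frac{2H^2}{(H^2+2\gamma)^{3/2}}+\frac{\gamma}{H^2+2\gamma},\tag{9}$$

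up to terms exponentially small in $H$, for $\gamma$ bounded away from zero.

**Theorem 2 (bounds for all shapes).**

*(a) For every $\gamma$, the infimum of $\tau$ over all bounded shapes is $\frac12\min(1,1/\gamma)$.*

*(b) For every shape and every $\gamma$,*

$$\tau\ge\tfrac12J^2,\qquad J=\frac{\int\cosh V}{\cosh h}.\tag{10}$$

*Proof of (a).* Put $\vartheta=\min(1,1/\gamma)$, so that $2\vartheta\kappa^2\le1$. By (8),

$$\Delta(2\tau-\vartheta)=\dot A\dot D+\dot B\dot C-2\vartheta BC-\vartheta.$$

Insert (4). The coefficient of $I_m[V]I_n[-V]$ is $mn\kappa^{m+n-2}$ for even $m,n$, and $(mn-2\vartheta\kappa^2)\kappa^{m+n-2}$ for odd $m,n$. These coefficients are nonnegative and symmetric in $m,n$. By (5), the right side is at least its value at $V=0$, namely $(1-\vartheta)\cosh2\kappa\ge0$.

The value $1/2$ is attained by $V=0$. The value $1/(2\gamma)$ is approached by (9) as $H\to\infty$.

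*Proof of (b).* Fix $x\in(0,1)$, and label the entries of $M(x,0)$ and $M(1,x)$ by $L$ and $R$. We have $\dot M(1,0)=\int G$, where $G(x)=M(1,x)K(x)M(x,0)$ has positive entries and determinant $-1$. Multiplying out gives

$$G_{11}G_{22}=U+S\cosh(\theta_L+\theta_R-2V),\qquad BC=U+S\cosh(\theta_R-\theta_L),$$

where

$$U=A_RD_RB_LC_L+B_RC_RA_LD_L,\qquad S=2\sqrt{A_LB_LC_LD_LA_RB_RC_RD_R}\le U,$$

$$e^{2\theta_L}=\frac{C_LD_L}{A_LB_L},\qquad e^{2\theta_R}=\frac{A_RC_R}{B_RD_R}.$$

By (6) and the symmetries, $|\theta_L|,|\theta_R|\le h$. Hence

$$t:=\tanh\frac{V-\theta_L}2\tanh\frac{\theta_R-V}2\le\tanh\frac{h+V}2\tanh\frac{h-V}2,$$

and therefore

$$\frac{\cosh\left(V-\frac12(\theta_L+\theta_R)\right)}{\cosh\frac12(\theta_R-\theta_L)}=\frac{1-t}{1+t}\ge j(x):=\frac{\cosh V(x)}{\cosh h}.$$

Write $U+S\cosh y=(U-S)+2S\cosh^2(y/2)$. Since $U\ge S$ and $j\le1$, we get $G_{11}G_{22}\ge j^2BC$. It follows that $G_{12}G_{21}=1+G_{11}G_{22}\ge j^2AD$. The Cauchy–Schwarz inequality now gives $\dot A\dot D\ge J^2BC$ and $\dot B\dot C\ge J^2AD$. Together with (8), these prove (10). ∎

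By (a), no shape beats free diffusion when $\gamma\le1$, and some shape does for each $\gamma>1$. By (b), a potential taking only two values never beats it, however its steps are arranged.

To find the best shape at a given height, define $\Omega(\kappa)\ge\kappa$ by

$$\sinh^2\Omega=BC,\qquad\text{so that}\qquad\cosh^2\Omega=AD,$$

and put $\rho=\tanh^2\Omega$.

**Lemma.** *For every bounded $V$ and $\kappa=\sqrt{\gamma/2}$,*

$$\frac{\dot\Omega^2}2-\frac1{2(1+\rho)\kappa^2}\le\tau\le\frac{\dot\Omega^2}2,\tag{11}$$

$$\Omega\dot\Omega\ge\kappa,\tag{12}$$

$$\sinh^2\Omega=Z\kappa^2\prod_{n\ge1}\Big(1+\frac{\kappa^2}{\lambda_n}\Big),\qquad Z\le e^H,\quad \lambda_n\ge e^{-H}(n+1)^2,\tag{13}$$

*where $\lambda_1\le\lambda_2\le\dots$ do not depend on $\kappa$.*

Inequality (12) is a variant of those of Moser and of Deift and Simon for Schrödinger operators [14]. We prove it here because the case of near-equality will be needed.

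*Proof.* Let $a,b,c,d$ be the logarithmic $\kappa$-derivatives of $A,B,C,D$. Then $a+d=2\dot\Omega\tanh\Omega$ and $b+c=2\dot\Omega\coth\Omega$, so (8) becomes

$$\tau=\frac{ad+\rho\,bc}{2(1+\rho)}=\frac{\dot\Omega^2}{2}-\frac{(a-d)^2+\rho(b-c)^2}{8(1+\rho)}.$$

By (6) and the symmetries, each of $|a-b|$, $|a-c|$, $|d-b|$, $|d-c|$ is at most $1/\kappa$. Hence $|a-d|+|b-c|\le2/\kappa$, which proves (11).

Next, let $\psi$ and $\chi$ solve (3), at the same $\kappa$, with

$$\psi(0)=(\sqrt{BD},\sqrt{AC}),\qquad\chi(0)=(\sqrt{BD},-\sqrt{AC}).$$

Then

$$\psi(1)=e^{\Omega}(\sqrt{AB},\sqrt{CD}),\qquad\chi(1)=e^{-\Omega}(\sqrt{AB},-\sqrt{CD}).$$

Propagating $\psi$ forward and $\chi$ backward shows that

$$r=e^{-V}\psi_2/\psi_1\qquad\text{and}\qquad q=-e^{-V}\chi_2/\chi_1$$

are positive. The logarithmic $x$-derivatives of $\psi_1,\psi_2,\chi_1,\chi_2$ are $\kappa r$, $\kappa/r$, $-\kappa q$, $-\kappa/q$. Consequently the three functions

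$$f_1=\frac{\kappa(r+q)}{2\Omega},\qquad f_2=\frac{\kappa(r^{-1}+q^{-1})}{2\Omega},\qquad f=\frac{\kappa(r+r^{-1})}{2\Omega}$$

all have integral 1.

The Wronskian $W=\chi_1\psi_2-\chi_2\psi_1=2\sqrt{ABCD}$ is constant in $x$, and (3) gives

$$(\chi_1\dot\psi_2-\chi_2\dot\psi_1)'=W\,\frac{1+rq}{r+q}.$$

The expression in parentheses equals $\dot W/2$ at $x=0$ and $\dot W/2+\dot\Omega W$ at $x=1$. Therefore

$$\frac{2\Omega\dot\Omega}{\kappa}=\int\frac1{f_1}+\int\frac1{f_2}.\tag{14}$$

Each integral is at least 1 by Jensen's inequality, which proves (12).

Finally, $B/\kappa$ and $C/\kappa$ are entire functions of $\kappa^2$ of order at most $1/2$, by (4). Their zeros are simple and lie at minus the Dirichlet eigenvalues of $-e^{\mp V}\partial_xe^{\pm V}\partial_x$ [15]. Hadamard's theorem gives the product in (13), with the two spectra merged. By the min–max principle, the $j$th eigenvalue of either operator is at least $e^{-H}\pi^2j^2$. Hence $\lambda_n\ge e^{-H}\pi^2\lceil n/2\rceil^2\ge e^{-H}(n+1)^2$. The bound on $Z$ follows from $|V|\le h$. ∎

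**Theorem 3 (optimal shape).** *As $H\to\infty$, the infimum of $\tau$ over all rates and all shapes of height at most $H$ is*

$$\frac{2+\sqrt2+O(H^{-1/4})}{H}.\tag{15}$$

*If a sequence of such shapes and rates has $H\to\infty$ and $H\tau\to2+\sqrt2$, then*

$$\frac\gamma H\to\frac1{\sqrt2},\qquad \min_{\pm,\ c\in\mathbb R}\int\Big|\frac{V(x)}H\mp x-c\Big|\,dx\to0.$$

No monotonicity or smoothness is assumed. The value (15) for the ramp itself is known [3]. The new content is that no shape does better, and that the asymptotic optimum is unique.

*Proof.* Formula (9) at $\gamma=H/\sqrt2$ gives the upper bound. For the lower bound we may assume $\tau\le4/H$. Put $\epsilon=H^{-1/4}$ and $u=\kappa/\sqrt H$. All implied constants below are absolute.

Theorem 2(a) gives $u\ge1/4$. Thus $\Omega\ge\sqrt H/4$ and $\rho=1-O(\epsilon)$. By (13),

$$\Lambda:=\dot\Omega\coth\Omega=\frac1\kappa+\kappa\sum_n\frac1{\kappa^2+\lambda_n}.\tag{16}$$

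From (11) we obtain $\sqrt H\Lambda=O(1)$ and

$$H\tau\ge\tfrac12H\Lambda^2-\frac1{4u^2}-O(\epsilon).\tag{17}$$

Let $N-1$ be the number of $\lambda_n$ below $\epsilon\kappa^2$, and set

$$v=\frac Nu,\qquad R=\sum_{n\ge N}\frac1{\kappa^2+\lambda_n}.$$

Then (16) gives

$$\sqrt H\Lambda\ge\frac v{1+\epsilon}+uHR.\tag{18}$$

In particular $v=O(1)$ and $uHR=O(1)$.

To bound $R$ from below, we use the Lemma at the larger argument $k=\kappa/\epsilon=uH^{3/4}$. Since $\Omega(k)\ge1$, we have $2\Omega(k)\le2+\ln\sinh^2\Omega(k)$. So (13) yields

$$2\Omega(k)\le2+\ln Z+(N-1)H+2\sum_{m=1}^N\ln\Big(1+\frac km\Big)+k^2\sum_{n\ge N}\frac1{\lambda_n}.$$

Because $\ln(1+t)\le\sqrt t$, the term containing the first sum is at most $4\sqrt{kN}=O(uH^{3/8})$. The last term is at most $k^2(1+1/\epsilon)R=O(\epsilon uH)$. Hence

$$2\Omega(k)\le\ln Z+(N-1)H+O(\epsilon uH)\le uH\,[v+O(\epsilon)].\tag{19}$$

On the other hand, (12) and (16) at $k\ge\kappa$ give

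$$\frac1{\Omega(k)}\le\frac{\dot\Omega(k)}k\le\frac N{k^2}+R.\tag{20}$$

Here $uHN/k^2=O(\epsilon^2)$. Since $uHR=O(1)$, (19) and (20) show first that $v$ is bounded away from zero, and then that

$$uHR\ge2/v-O(\epsilon).$$

Insert this in (18) and (17), and use $1/u=v/N$:

$$H\tau\ge2+\frac2{v^2}+\Big(\frac12-\frac1{4N^2}\Big)v^2-O(\epsilon)\ge2+2\sqrt{1-\frac1{2N^2}}-O(\epsilon).\tag{21}$$

The right side is smallest at $N=1$, which proves (15).

Now suppose $H\tau\to2+\sqrt2$. The bounds leading to (21) must be asymptotically tight. So eventually $N=1$, and $v^4\to8$ and $HR\to2$. This gives $\gamma/H=2/v^2\to1/\sqrt2$. Equations (19) and (20) then force

$$\ln Z\sim2\Omega(k)\sim H,\qquad\Omega(k)\dot\Omega(k)/k\to1.$$

Take $\psi,r,q,f_1,f_2,f$ from the Lemma at argument $k$. By (14), for $i=1,2$,

$$\Big(\int|f_i-1|\Big)^2\le\int\frac{(f_i-1)^2}{f_i}=\int\frac1{f_i}-1\to0.$$

Considering the cases $rq\le1$ and $rq>1$ shows that $f\ge\min(f_1,f_2)$. Since $\int f=1$, it follows that $f\to1$ in $L^1$.

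Put $Y=\ln(\psi_2/\psi_1)=V+\ln r$. Then $|Y'|=k|r^{-1}-r|\le2\Omega f$, so

$$|Y(x)-Y(x')|\le H\,[\,|x-x'|+o(1)\,]$$

uniformly. Moreover,

$$Z=\int \frac{e^Y}{r}\int e^{-Y}r\le e^{\max Y-\min Y}\Big(\frac{2\Omega}k\Big)^2,$$

so $\max Y-\min Y\ge H(1-o(1))$. The extrema of $Y$ must therefore lie within $o(1)$ of opposite endpoints, and $Y/H$ is uniformly close to $\pm x$ plus a constant. Finally, by Jensen's inequality,

$$\int|V-Y|\le\int\ln(r+r^{-1})\le\ln(2\Omega/k)=O(\ln H).$$

This proves the statement about $V$. ∎

We now turn to the resonance line $\tau(\gamma)$ of a fixed barrier. For smooth potentials, its minimum has been inferred from expansions in the correlation time [7]. The exact solution requires no derivative of $V$.

**Theorem 4 (existence).** *Let $V$ be nonconstant, continuous and of bounded variation. Then $\tau(0^+)=Z/2>1/2$ and $\tau(\infty)=1/2$. The global minimum of $\tau$ is below $1/2$ and is attained at a finite rate $\gamma>1$.*

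*Proof.* The slow limit follows from (4) and (8). Let $\sigma_x,\sigma_z$ be the Pauli matrices. The substitution $\tilde\psi=e^{V\sigma_z/2}\psi$ turns (3) into

$$d\tilde\psi=\big(\kappa\sigma_x\,dx+\tfrac12\sigma_z\,dV\big)\tilde\psi.\tag{22}$$

The transfer matrix $\tilde M$ of (22) has the same products $AD$, $BC$, $\dot A\dot D$ and $\dot B\dot C$.

Expand $e^{-\kappa}\tilde M$ in powers of $dV$. Over a distance $\ell$, the free factor is $P_++e^{-2\kappa\ell}P_-$, where $P_\pm=(1\pm\sigma_x)/2$. For $\operatorname{Re}\kappa\ge0$, the $n$th term is bounded by $(\int|dV|/2)^n/n!$. Since $dV$ has no atoms and $P_+\sigma_zP_+=0$, dominated convergence gives $e^{-\kappa}\tilde M\to P_+$ as $\operatorname{Re}\kappa\to\infty$. Cauchy's estimate gives the same limit for $e^{-\kappa}\partial_\kappa\tilde M$.

Hence $\tau\to1/2$ and $\Omega-\kappa\to0$. But $\Omega>\kappa$ by (5), so $0<\dot\Omega<1$ at some $\kappa$. There $\tau<1/2$ by (11). Continuity in $\gamma$ and Theorem 2(a) complete the proof. ∎

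Up to a constant, the centered *arctan* barriers of [9] are

$$V(x)=h\,\frac{\arctan(\alpha y)}{\arctan(\alpha/2)},\qquad y=x-\tfrac12.\tag{23}$$

By Theorem 4 they are resonant at every steepness $\alpha$. Let $\delta=\frac12-\min_\gamma\tau$ be the depth of the resonance, called $h_\infty$ in [9].

**Theorem 5 (steep barriers).** *For (23) with fixed $H$ and $\alpha\to\infty$,*

$$\delta=\frac{2H\tanh(H/2)}{\pi}\,\frac{\ln\alpha}{\alpha}+O\Big(\frac{\ln\ln\alpha}\alpha\Big).\tag{24}$$

*In particular, the bound (10) gives the exact leading order of the depth.*

*Proof.* For $|y|\ge1/\alpha$,

$$h-|V|=\frac H{\pi\alpha|y|}+O\Big(\frac1\alpha+\frac1{\alpha^2y^2}\Big).$$

It follows that

$$\varepsilon:=1-J=\frac{2H\tanh h}\pi\frac{\ln\alpha}\alpha+O(1/\alpha).$$

By (10), $\delta\le(1-J^2)/2\le\varepsilon$.

For the opposite bound take $\ln\alpha\le\kappa\le2\ln\alpha$. Let $K_0$ and $M_0$ belong to the step $h\operatorname{sgn}y$. Since $M_0(x,x')=O(e^{\kappa(x-x')})$ and $\int\|K-K_0\|=O(\varepsilon)$, the Dyson series gives

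$$M(1,0)=M_0(1,0)+\kappa\int M_0(1,x)(K-K_0)M_0(x,0)\,dx+O(e^\kappa\kappa^2\varepsilon^2).$$

Replace $x$ by $1/2$ in the two propagators. This changes the integrand by $O\big(e^\kappa\min(1,\kappa|y|)/(\alpha|y|)\big)$, and hence the integral by $O(e^\kappa\ln\kappa/\alpha)$.

Because $V$ is odd in $y$, we have $\int(K-K_0)=-\varepsilon\cosh h\;\sigma_x$. The off-diagonal entries of $M_0(1,0)$ equal $\cosh h\sinh\kappa$. Those of $M_0(1,\frac12)\sigma_xM_0(\frac12,0)$ equal $\cosh\kappa$. Thus

$$B=C=\cosh h\,(\sinh\kappa-\kappa\varepsilon\cosh\kappa)+O(e^\kappa\kappa\ln\kappa/\alpha),$$

and so

$$\Omega=\kappa+\ln\cosh h-\kappa\varepsilon+O(\kappa\ln\kappa/\alpha).$$

By the mean value theorem, $\dot\Omega=1-\varepsilon+O(\ln\ln\alpha/\alpha)$ somewhere in the interval. The upper bound in (11) gives $\delta\ge\varepsilon-O(\ln\ln\alpha/\alpha)$. ∎

The resonance lines reported in [9] all have one minimum. This is not a general property of monotone barriers.

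**Theorem 6 (multiple resonances).** *Let $V$ be nondecreasing with height $H>0$, and let $n\ge1$. Arbitrarily close to $V$ in $L^1$ there is a smooth, strictly increasing barrier of height $H$ whose MFPT has at least $n$ local minima.*

*Proof.* Consider a staircase with $p\ge2$ upward jumps, separating plateaus of lengths $\ell_0,\dots,\ell_p$. Put $\ell=\min_{0<j<p}\ell_j$. The matrix $\tilde M$ is a product of factors $e^{\kappa\ell_j\sigma_x}$ and $e^{g_j\sigma_z/2}$, where $g_j>0$ are the jumps.

Let $m_{\pm\pm}$ be the entries of $\tilde M$ in the eigenbasis of $\sigma_x$. Each is a finite sum $\sum_iw_ie^{\kappa\omega_i}$ with $w_i>0$. The exponents are the sums $\sum_j\pm\ell_j$ whose two end signs are fixed by the indices. In this basis (8) reads

$$2\Delta(2\tau-1)=F(m_{++})+F(m_{--})-F(m_{+-})-F(m_{-+}),$$

where

$$F(m)=\dot m^2-m^2=-\sum_{i,j}w_iw_j(1-\omega_i\omega_j)e^{\kappa(\omega_i+\omega_j)}.$$

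As $\kappa\to\infty$, $F(m_{++})$ is negative and of exact order $e^{2\kappa(1-\ell)}$. The two off-diagonal contributions are positive, of exact orders $e^{2\kappa(1-2\ell_0)}$ and $e^{2\kappa(1-2\ell_p)}$, and they dominate $F(m_{--})$. So for large $\gamma$, $\tau-\frac12$ has the sign of $\ell-2\min(\ell_0,\ell_p)$, provided this is nonzero.

Approximate $V$ by such a staircase of height $H$, and alternate two operations:

1. Move a small part of the first jump very close to $x=0$. Then $\tau>1/2$ for all large $\gamma$.
2. Split a jump into two very close ones. Then $\tau<1/2$ for all large $\gamma$.

Both operations keep the height and can be made arbitrarily small in $L^1$. By (4) and (8), $\tau$ at a fixed rate is $L^1$-continuous on uniformly bounded shapes. Each operation can therefore preserve the finitely many strict inequalities already obtained.

We obtain rates $\gamma_1<\dots<\gamma_{2n+1}$ at which $\tau-\frac12$ alternates in sign, starting with a positive value. A sufficiently close smooth, strictly increasing approximation has the same signs. Its MFPT has a local minimum in each interval $(\gamma_{2i-1},\gamma_{2i+1})$. ∎

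The decay (24) is special to barrier–well switching, as known limits show. Suppose instead that (23) switches "on–off", between $V$ and $0$. For a central step, the fast flipping limit of the MFPT is $(1+e^H)/(3+e^H)$ [2]. For each smooth barrier, the fast limit is the static time in $V/2$ [7], which tends to $(1+e^h)/4$ as $\alpha\to\infty$. At fixed $\gamma$, the MFPT converges to that of the step, because $e^{\pm V}$ converges in $L^1$. The limit inferior of the on–off depth is therefore at least the difference of these two values,

$$\frac{(e^h-1)^3}{4(e^H+3)}>0.$$

## IV. Summary

Escape over a potential flipping between $V$ and $-V$ reduces exactly to the static problem for the same shape. In physical units, the infimum of the MFPT over all shapes is the smaller of $L^2/2T$ and $1/(2\gamma)$. At large height $H$, the best possible time is asymptotically $(2+\sqrt2)L^2/H$. Attaining it requires a nearly linear ramp flipping at a rate close to $H/(\sqrt2L^2)$.

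Every nonconstant continuous barrier of bounded variation is resonant. The resonance of a centered *arctan* barrier fades as $\ln\alpha/\alpha$, and monotone barriers can have arbitrarily many minima.

The factorization relies on opposite potentials and equal flipping rates, and it does not solve the on–off model. The exact optimal shape at finite height remains open.
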